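\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defs}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cat}{{}^{\frown}}

\title{Kripke completeness of infinitary first-order intuitionistic logic over $\LL_{\kappa^+,\kappa}$ for every regular cardinal}
\author{Claude}
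\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every regular cardinal $\kappa$ we axiomatize the sequents of intuitionistic $\LL_{\kappa^+,\kappa}$ that hold in all Kripke models, and we derive the disjunction and existence properties. No large cardinal or hypothesis on cardinal arithmetic is needed. The system adds to the usual rules a single one, governed by trees of height $\kappa^{<\kappa}$. Trees of height $\kappa$ suffice if and only if $\kappa^{<\kappa}=\kappa$. For weakly compact $\kappa$, Esp\'indola asserted the completeness of a system based on the transfinite transitivity rule. We show that his system is incomplete for every uncountable $\kappa$ with $\kappa^{<\kappa}=\kappa$, so a new rule is needed even in the weakly compact case. Transfinite transitivity does give completeness when used at a larger cardinal, and we deduce in $ZFC$ that every inaccessible cardinal is a Heyting cardinal.
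\end{abstract}

\noindent $\mathbf{Keywords:}$ infinitary logics, completeness theorems, intuitionistic logic, Kripke models

\section{Introduction}

Completeness theorems for classical infinitary logic go back to Karp \cite{karp} and to Maehara and Takeuti \cite{mt}. Karp's systems supplement the obvious rules with distributive laws and principles of dependent choice, and they are complete under suitable hypotheses on cardinal arithmetic. On the intuitionistic side, Nadel \cite{nadel} proved Kripke completeness for countable conjunctions and disjunctions, using the additional axiom
\begin{equation}\label{nadel}
\bigwedge_{i}(\phi\vee\psi_i)\ \vdash\ \phi\vee\bigwedge_{i}\psi_i .
\end{equation}
Esp\'indola \cite{e19} introduced the transfinite transitivity rule as an intuitionistic counterpart of Karp's principles, and used it to treat $\LL_{\kappa,\kappa}$ for weakly compact $\kappa$. A refinement of the rule is complete for $\kappa$-geometric logic when $\kappa^{<\kappa}=\kappa$ (\cite{e20}, see also \cite{ek}). The work closest to ours is \cite{e18}. There the refined rule, its dual and (\ref{nadel}) are asserted to axiomatize Kripke validity over $\LL_{\kappa^+,\kappa}$ for weakly compact $\kappa$. The refined rule is also asserted to be complete, whenever $\kappa^{<\kappa}=\kappa$, over the sublanguage $\LL_{\kappa^+,\kappa,\kappa}$ in which conjunctions have fewer than $\kappa$ terms.

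In this paper we remove the large cardinal hypothesis and correct the axiomatization. We add to the basic rules of intuitionistic logic one rule, \emph{nested transitivity}. It depends on a cardinal $\theta$, which bounds its number of premises and is the height of the trees in its side condition. For every regular $\kappa$, the choice $\theta=\kappa^{<\kappa}$ gives a sound and complete system over $\LL_{\kappa^+,\kappa}$ (Corollary \ref{main}), and a similar result holds over every $\LL_{\lambda^+,\kappa}$ with $\lambda\geq\kappa$ (Theorem \ref{compl}). If $\kappa^{<\kappa}=\kappa$, as happens for every inaccessible $\kappa$ and for $\omega_1$ under $CH$, our system has the same format as that of \cite{e18}: each rule has at most $\kappa$ premises, and the side condition asks for a bar in a tree of height $\kappa$. We also prove that $\kappa^{<\kappa}=\kappa$ is necessary for this height to suffice (Theorem \ref{sharp}).

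The change of rule cannot be avoided. Both assertions of \cite{e18} recalled above are false for every uncountable $\kappa$ to which they apply (Theorem \ref{counter}). The counterexample is propositional, and it survives the addition of all sound rules about conjunctions and disjunctions with at most $\kappa$ premises. It exploits the fact that transfinite transitivity describes a transfinite sequence of choices made at one node of a Kripke model, while valid sequents can depend on interleaving choices made at several nodes. The original rule does suffice if derivations may pass through a larger language (Theorem \ref{higher}). This gives Kripke completeness over $\LL_{\iota,\iota}$ for theories of cardinality less than an inaccessible $\iota$, which was stated in \cite{e18} under $GCH$.

Our rule combines the bar condition of \cite{e20,e18} with the trees of sequents familiar from Kripke's tableaux \cite{kripke} and from nested sequent calculi \cite{fitting}. The rest of this section describes the systems. Section 2 proves completeness and the optimality of the hypothesis $\kappa^{<\kappa}=\kappa$. Section 3 contains the negative and the positive result on transfinite transitivity. We work in $ZFC$, and references to \cite{e18} are to its arXiv version.

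\subsection{Infinitary first-order systems}

Fix a regular cardinal $\kappa$ and a cardinal $\lambda\geq\kappa$; the main case is $\lambda=\kappa$. Signatures are many-sorted and their symbols have arity less than $\kappa$. Formulas of $\LL_{\lambda^+,\kappa}$ are built from atomic formulas, including equalities, by implication, by quantification over strings of fewer than $\kappa$ variables, and by conjunctions and disjunctions of at most $\lambda$ formulas with fewer than $\kappa$ free variables altogether. The empty conjunction and disjunction are $\top$ and $\bot$, and $\neg\phi$ is $\phi\to\bot$. Quantifying over the empty string has no effect. The supply of variables is unlimited, and formulas that differ only in the names of bound variables are identified.

In a sequent $\phi\vdash_{\bx}\psi$, the context $\bx$ consists of fewer than $\kappa$ variables and includes those free in $\phi$ or $\psi$. A theory is a set of sequents. In its \emph{cardinality} we count the sorts and symbols of its signature as well as its axioms.

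A \emph{Kripke model} is a functor $k\mapsto M_k$ from a poset to structures and homomorphisms; sorts may be empty. Atomic formulas and $\bigwedge,\bigvee,\exists$ are evaluated at the node $k$ itself, while $\to$ and $\forall$ range over all $l\geq k$. A sequent $\phi\vdash_{\bx}\psi$ \emph{holds} in the model if every node that forces $\phi$ under an assignment of $\bx$ forces $\psi$ under that assignment.

\begin{defs}
The \emph{basic system} $\sB$ (cf.\ \cite[D1.3]{johnstone} and items 1--7 of \cite[Definition 1.1.1]{e18}) has the following axioms and rules.
\begin{enumerate}
\item Structural rules: the identity $\phi\vdash_{\bx}\phi$; from $\phi\vdash_{\bx}\psi$ and $\psi\vdash_{\bx}\chi$ infer $\phi\vdash_{\bx}\chi$; from $\phi\vdash_{\bx}\psi$ infer $\phi[\bt/\bx]\vdash_{\by}\psi[\bt/\bx]$, if $\by$ contains the variables of the terms $\bt$.
\item Equality: $\top\vdash_x x=x$ and $(\bx=\by)\wedge\phi[\bx/\bw]\vdash_{\bz}\phi[\by/\bw]$.
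\item Conjunction: $\bigwedge_i\psi_i\vdash_{\bx}\psi_j$; from all the $\phi\vdash_{\bx}\psi_i$ infer $\phi\vdash_{\bx}\bigwedge_i\psi_i$.
\item Disjunction: $\phi_j\vdash_{\bx}\bigvee_i\phi_i$; from all the $\phi_i\vdash_{\bx}\psi$ infer $\bigvee_i\phi_i\vdash_{\bx}\psi$.
\item Implication: each of $\phi\wedge\psi\vdash_{\bx}\chi$ and $\phi\vdash_{\bx}\psi\to\chi$ may be inferred from the other.
\item Quantifiers: the same for $\phi\vdash_{\bx\by}\psi$ and $\exists\by\,\phi\vdash_{\bx}\psi$, if no variable of $\by$ is free in $\psi$; and for $\phi\vdash_{\bx\by}\psi$ and $\phi\vdash_{\bx}\forall\by\,\psi$, if no variable of $\by$ is free in $\phi$.
\end{enumerate}
\end{defs}

We next recall the system of \cite{e18}. The length of a sequence $f$ is written $\ell(f)$. A \emph{bar} in the tree $\gamma^{<\mu}$ is a set of nodes that is closed under extension and contains an initial segment of every $b\in\gamma^{\mu}$.

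\begin{defs}
Let $\mu$ be regular. Let formulas $\phi_f$, for $f\in\gamma^{<\mu}$, have sets of free variables $\by_f$ which increase along the tree and are continuous at limit levels. The \emph{transfinite transitivity rule} $TT_\mu$ has the premises
\[
\phi_f\vdash_{\by_f}\bigvee_{i<\gamma}\exists(\by_{f\cat i}\setminus\by_f)\,\phi_{f\cat i},
\qquad
\phi_f\dashv\vdash_{\by_f}\bigwedge_{\beta<\ell(f)}\phi_{f|\beta}\quad(\ell(f)\text{ a limit}),
\]
and, if $B$ is the set of minimal elements of a bar, the conclusion
\[
\phi_\emptyset\vdash_{\by_\emptyset}\bigvee_{f\in B}\exists(\by_f\setminus\by_\emptyset)\bigwedge_{\beta<\ell(f)}\phi_{f|\beta+1}.
\]
For $\kappa^{<\kappa}=\kappa$, the system $\sE_\kappa$ over $\LL_{\kappa^+,\kappa}$ consists of $\sB$, the axiom (\ref{nadel}), the rule $TT_\kappa$ for $\gamma\leq\kappa$, and the \emph{dual distributivity rule}. The latter is $TT_\kappa$ in a fixed context, without quantifiers, with all sequents reversed and with $\bigwedge$ and $\bigvee$ interchanged.
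\end{defs}

In our rule the nodes of the tree carry trees of sequents instead of formulas.

\begin{defs}
A \emph{clause} is a sequent presented in the form
\begin{equation}\label{clause}
\bigwedge_{i\in I}\forall\by_i\,(\phi_i\to\psi_i)\ \vdash_{\bz}\ \bigvee_{i\in J}\exists\by_i\,\phi_i ,
\end{equation}
where $I,J$ are disjoint subsets of $\lambda$ and the strings $\by_i$ may be empty.

A \emph{diagram} is a poset $D$ each of whose elements $u$, called \emph{stages}, carries a set of variables $X_u$, a set of formulas $\Gamma_u$ and a formula $\eta_u$. These formulas have their free variables in $X_u$, and $u\leq v$ implies $X_u\subseteq X_v$ and $\Gamma_u\subseteq\Gamma_v$. The diagram is \emph{closed} if $\eta_u\in\Gamma_u$ for some $u$.

The clause (\ref{clause}) is \emph{applicable} at $u$ if $\bz\subseteq X_u$. To apply it, we rename the $\by_i$ so that they are disjoint from every $X_v$, and form one diagram, called an \emph{outcome}, for each $i\in I\cup J$:
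\begin{itemize}
\item if $i\in J$, we add $\by_i$ to $X_v$ and $\phi_i$ to $\Gamma_v$ for all $v\geq u$;
\item if $i\in I$, we add a new maximal stage $v$, whose predecessors are the stages $w\leq u$, with $X_v=X_u\cup\by_i$, $\Gamma_v=\Gamma_u\cup\{\phi_i\}$ and $\eta_v=\psi_i$.
\end{itemize}
\end{defs}

\begin{defs}\label{nt}
Let $\theta\geq\lambda$ be a cardinal. A \emph{tableau of height $\theta$} for $\phi\vdash_{\bx}\psi$ is a set $S\subseteq\lambda^{<\theta}$, closed under initial segments, with a diagram $D_f$ and a clause $C_f$ for each $f\in S$, such that:
\begin{enumerate}[(a)]
\item $\emptyset\in S$, and $D_\emptyset$ has a single stage $0$, with $X_0=\bx$, $\Gamma_0=\{\phi\}$, $\eta_0=\psi$;
\item $C_f$ is applied at a specified stage of $D_f$; the immediate successors of $f$ are the $f\cat i$ for the indices $i\in I\cup J$ of $C_f$, and $D_{f\cat i}$ is the corresponding outcome (a new stage is named $\ell(f)+1$);
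\item if $\ell(f)<\theta$ is a limit and all proper initial segments of $f$ are in $S$, then $f\in S$, and $D_f$ is the stagewise union of their diagrams.
\end{enumerate}
A \emph{branch} is a $b\in\lambda^\theta$ all of whose proper initial segments are in $S$. The tableau is \emph{closed} if every branch passes through a node with a closed diagram. The \emph{nested transitivity rule} $NT_\theta$ is
\[
\frac{\{C_f: f\in S\}}{\phi\vdash_{\bx}\psi}
\]
for every closed tableau of height $\theta$ for $\phi\vdash_{\bx}\psi$ with at most $\theta$ distinct clauses. The system $\sN_\theta$ consists of $\sB$ and $NT_\theta$.
\end{defs}

A derivation in $\sN_\theta$ is a well-founded tree with branching at most $\theta$, so it contains at most $\theta$ sequents. To compare the two rules, read a premise $\phi_f\vdash\bigvee_i\exists\by_i\,\phi_{f\cat i}$ of $TT_\kappa$ as a clause with antecedent $\top\to\phi_f$. If we apply it at a stage $u$ with $\phi_f\in\Gamma_u$, the outcome that creates a new stage is closed at once. Thus transfinite transitivity is concerned with a single stage, whereas $NT_\theta$ may return to any earlier stage at any time.

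\section{Completeness of intuitionistic logic over $\LL_{\kappa^+,\kappa}$ for regular $\kappa$}

\subsection{Saturated families}\label{sat}

Fix $\theta\geq\lambda$ with $\theta^{<\kappa}=\theta$. By K\"onig's theorem, $\mathrm{cf}(\theta)\geq\kappa$. Fix also a theory $\TT$ of cardinality at most $\theta$ and a sequent $\phi\vdash_{\bx}\psi$ in its signature.

Let $\FF$ consist of $\top$, the atomic formulas, and all substitution instances of subformulas of $\phi$, of $\psi$ and of the axioms of $\TT$. For a set of variables $X$, let $\FF(X)$ be the set of formulas of $\FF$ whose free variables are in $X$. If $|X|\leq\theta$, then $|\FF(X)|\leq\theta$. Indeed, the terms over $X$ are generated in $\kappa$ steps, each producing at most $\theta^{<\kappa}=\theta$ terms; a formula has at most $\lambda$ subformulas; and an instance is determined by fewer than $\kappa$ terms.

\begin{defs}
A \emph{saturated family} is a poset $K$ with sets of variables $X_u$ and sets $\Gamma_u\subseteq\FF(X_u)$, both increasing in $u\in K$, such that the following hold for all $u\in K$ and $\chi\in\FF(X_u)$.
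\begin{enumerate}
\item[(S1)] If $\nu<\kappa$, $\chi_i\in\Gamma_u$ for $i<\nu$, and $\bigwedge_{i<\nu}\chi_i\vdash_{\bz}\chi$ is derivable from $\TT$ in $\sB$ for some context $\bz\subseteq X_u$, then $\chi\in\Gamma_u$.
\item[(S2)] If $\chi$ is a conjunction whose conjuncts are all in $\Gamma_u$, then $\chi\in\Gamma_u$.
\item[(S3)] If $\chi\in\Gamma_u$ is a disjunction, then one of its disjuncts is in $\Gamma_u$. If $\chi\in\Gamma_u$ is $\exists\by\,\chi'$, then $\chi'[\bt/\by]\in\Gamma_u$ for some terms $\bt$ over $X_u$.
\item[(S4)] If $\chi\notin\Gamma_u$ is $\chi'\to\chi''$, then $\chi'\in\Gamma_v$ and $\chi''\notin\Gamma_v$ for some $v\geq u$. If $\chi\notin\Gamma_u$ is $\forall\by\,\chi'$, then $\chi'[\bt/\by]\notin\Gamma_v$ for some $v\geq u$ and some terms $\bt$ over $X_v$.
\end{enumerate}
\end{defs}

The usual term construction turns such a family into a model.

\begin{lemma}\label{term}
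For every saturated family there is a Kripke model of $\TT$ on $K$, with an assignment of $X_u$ at each node $u$, under which $u\Vdash\chi$ if and only if $\chi\in\Gamma_u$, for all $\chi\in\FF(X_u)$.
\end{lemma}

\begin{proof}
For terms over $X_u$, put $s\sim_u t$ if $(s=t)\in\Gamma_u$. Arities are less than $\kappa$, so (S1) and the equality axioms show that $\sim_u$ is a congruence and that the condition $R(\bt)\in\Gamma_u$ respects it. Let $M_u$ be the quotient, with $R$ interpreted by this condition. For $u\leq v$ the map $[t]_u\mapsto[t]_v$ is a homomorphism. Assign $[x]_u$ to $x\in X_u$. Then a formula $\chi'$ is forced at $u$ when $\by$ is given the values $[\bt]_u$ exactly if $\chi'[\bt/\by]$ is forced at $u$.

We prove the equivalence by induction on the rank of $\chi$, which substitution does not change. For atomic formulas it holds by definition. For conjunctions it follows from (S2), and from (S1) applied to $\bigwedge_i\chi_i\vdash\chi_j$. For disjunctions and existential formulas it follows from (S3), and from (S1) applied to $\chi_j\vdash\bigvee_i\chi_i$ and $\chi'[\bt/\by]\vdash\exists\by\,\chi'$. An implication or universal formula that is not in $\Gamma_u$ is not forced at $u$, by (S4). One that is in $\Gamma_u$ is in $\Gamma_v$ for all $v\geq u$, and it is forced at $u$ by (S1) at these $v$, applied to $(\chi'\to\chi'')\wedge\chi'\vdash\chi''$ or to $\forall\by\,\chi'\vdash\chi'[\bt/\by]$.

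Finally, let $\chi\vdash_{\bw}\chi'$ be an axiom of $\TT$. Every assignment of $\bw$ in $M_u$ is given by terms $\bt$ over $X_u$. The sequent $\chi[\bt/\bw]\vdash\chi'[\bt/\bw]$ is derivable in the context of the variables of $\bt$. By (S1) and the equivalence just proved, the axiom holds.
\end{proof}

\subsection{Soundness and completeness}

\begin{proposition}\label{sound}
For any cardinal $\theta\geq\lambda$, the axioms of $\sN_\theta$ hold in every Kripke model, and its rules preserve the property of holding in a given Kripke model.
\end{proposition}

\begin{proof}
For $\sB$ this is routine. Suppose that the premises of an instance of $NT_\theta$ hold in a Kripke model. A \emph{realization} of a diagram is a monotone map $u\mapsto k_u$ from stages to nodes, with assignments $a_u$ of $X_u$ in $M_{k_u}$ compatible with the transition maps, such that under $a_u$ the node $k_u$ forces every formula of $\Gamma_u$ and does not force $\eta_u$. A closed diagram has no realization.

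If the conclusion fails, $D_\emptyset$ has a realization. Suppose that $D_f$ is realized and that $C_f$, of the form (\ref{clause}), is applied at $u$. If $k_u$ does not force the conjunct with index $i\in I$, there are $l\geq k_u$ and values of $\by_i$ in $M_l$ at which $l$ forces $\phi_i$ but not $\psi_i$. Sending the new stage to $l$ extends the realization to $D_{f\cat i}$. If $k_u$ forces all the conjuncts, then it forces $\phi_i$ for some $i\in J$ and some values of $\by_i$ in $M_{k_u}$, because $C_f$ holds. Transporting these values to $M_{k_v}$ for all $v\geq u$ extends the realization to $D_{f\cat i}$, since forcing is persistent.

At limit levels, the union of the realizations already chosen realizes the union of the diagrams. We obtain a branch none of whose diagrams is closed, contrary to the side condition of the rule.
\end{proof}

\begin{thm}\label{compl}
Let $\kappa$ be regular, $\kappa\leq\lambda\leq\theta$ and $\theta^{<\kappa}=\theta$. Let $\TT$ be a theory over $\LL_{\lambda^+,\kappa}$ of cardinality at most $\theta$. A sequent is derivable from $\TT$ in $\sN_\theta$ if and only if it holds in all Kripke models of $\TT$.
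\end{thm}

\begin{proof}
One direction is Proposition \ref{sound}. For the other, suppose that $\phi\vdash_{\bx}\psi$ is not derivable, and use the notation of \S\ref{sat}. Let $Z$ be the disjoint union of $\bx$ and of sets $Z_\beta$, $\beta<\theta$, each consisting of $\kappa$ variables of every sort. Then $|Z|\leq\theta$. For $\chi\in\FF(Z)$, call the following clauses \emph{basic}:
\begin{enumerate}
\item[(C1)] $\bigwedge_{i<\nu}(\top\to\chi_i)\vdash_{\bz}\chi$, whenever $\nu<\kappa$, $\chi_i\in\FF(Z)$, $\bz\subseteq Z$, and $\bigwedge_{i<\nu}\chi_i\vdash_{\bz}\chi$ is derivable from $\TT$ in $\sB$;
\item[(C2)] $\bigwedge_i(\top\to\chi_i)\vdash\chi$, if $\chi$ is $\bigwedge_i\chi_i$;
\item[(C3)] $(\top\to\chi)\vdash\bigvee_i\chi_i$, if $\chi$ is $\bigvee_i\chi_i$; and $(\top\to\chi)\vdash\exists\by\,\chi'$, if $\chi$ is $\exists\by\,\chi'$;
\item[(C4)] $(\chi'\to\chi'')\vdash\chi$, if $\chi$ is $\chi'\to\chi''$; and $\forall\by\,(\top\to\chi')\vdash\chi$, if $\chi$ is $\forall\by\,\chi'$.
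\end{enumerate}
In (C2)--(C4) the context consists of the free variables of $\chi$. In (C1), (C2) and (C4) the consequent is read as one disjunct with an empty string of quantifiers, while in (C3) it is decomposed as displayed. Every basic clause is derivable from $\TT$ in $\sB$, and there are at most $\theta^{<\kappa}=\theta$ of them.

List the pairs consisting of an ordinal less than $\theta$ and a basic clause as $(u_\beta,C^\beta)_{\beta<\theta}$, so that each pair occurs cofinally often. Build a tableau of height $\theta$ for $\phi\vdash_{\bx}\psi$ as follows. Let $f$ be a node of length $\beta$. If $u_\beta$ is a stage of $D_f$ at which $C^\beta$ is applicable, apply it there, renaming its strings $\by_i$ into $Z_\beta$. These variables have not been used at earlier levels. Otherwise apply the basic clause $\top\vdash\top$ at the stage $0$.

This tableau has at most $\theta$ distinct clauses, all derivable. If it were closed, $NT_\theta$ would derive $\phi\vdash_{\bx}\psi$. Hence it has a branch $b$ along which no diagram is closed. Let $D$ be the stagewise union of the diagrams along $b$. For each stage $u$ of $D$ we have $\Gamma_u\subseteq\FF(X_u)$. We also have $\eta_u\notin\Gamma_u$, since otherwise some diagram along $b$ would be closed.

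Let $u$ be a stage of $D$, and let $C$ be a basic clause, written as in (\ref{clause}), with $\bz\subseteq X_u$. Since $|\bz|<\kappa\leq\mathrm{cf}(\theta)$, the clause $C$ is applicable at $u$ in $D_{b|\beta}$ for all sufficiently large $\beta$. So it is applied at $u$ at some level of $b$. According to the outcome that $b$ takes, one of the following holds in $D$:
\begin{enumerate}[(i)]
\item for some $i\in J$ and variables $\by'$ in $X_u$, we have $\phi_i[\by'/\by_i]\in\Gamma_u$;
\item for some $i\in I$, some $v>u$ and variables $\by'$ in $X_v$, we have $\phi_i[\by'/\by_i]\in\Gamma_v$ and $\psi_i[\by'/\by_i]\notin\Gamma_v$.
\end{enumerate}
Alternative (ii) cannot hold for a conjunct $\top\to\chi_i$ with $\chi_i\in\Gamma_u$, because $\Gamma_u\subseteq\Gamma_v$. Therefore the clauses (C1), (C2), (C3) give (S1), (S2), (S3) respectively. For a clause (C4), alternative (i) says that $\chi\in\Gamma_u$, and alternative (ii) is the conclusion of (S4).

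Thus $D$ is a saturated family, with $\phi\in\Gamma_0$ and $\psi=\eta_0\notin\Gamma_0$. Lemma \ref{term} gives a Kripke model of $\TT$ in which $\phi\vdash_{\bx}\psi$ fails.
\end{proof}

\begin{cor}\label{main}
Let $\kappa$ be any regular cardinal and let $\theta=\kappa^{<\kappa}$. Over $\LL_{\kappa^+,\kappa}$, the system $\sN_\theta$ is sound and complete with respect to Kripke models for theories of cardinality at most $\theta$. In particular, if $\kappa^{<\kappa}=\kappa$, this holds for $\sN_\kappa$.
\end{cor}

\begin{proof}
By regularity, fewer than $\kappa$ sequences in $\kappa^{<\kappa}$ can be coded by a single one. Hence $\theta^{<\kappa}=\theta$, and Theorem \ref{compl} applies.
\end{proof}

\begin{cor}
Under the hypotheses of Theorem \ref{compl}, with $\TT$ having no axioms, $\sN_\theta$ has the disjunction and existence properties. That is, if a sentence $\bigvee_i\phi_i$ is derivable, then some $\phi_i$ is derivable; and if a sentence $\exists\by\,\phi$ is derivable, then $\phi[\bt/\by]$ is derivable for some closed terms $\bt$.
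\end{cor}

\begin{proof}
We use the standard gluing of models \cite{smorynski}. If no $\phi_i$ is derivable, choose a countermodel for each of them. Below their disjoint union put a new root, carrying the structure of closed terms in which no relation symbol holds of anything. This structure has a unique homomorphism to every other structure, so the result is a Kripke model. Forcing at the old nodes is unchanged. By persistence the root forces no $\phi_i$, so $\bigvee_i\phi_i$ is not derivable. For the existence property, do the same with the sentences $\phi[\bt/\by]$, noting that every element at the root is a closed term.
\end{proof}

\begin{rmk}
If $\TT$, $\phi$ and $\psi$ have only conjunctions of fewer than $\kappa$ formulas, the proof of Theorem \ref{compl} can be carried out inside that sublanguage. So Corollary \ref{main} also holds over $\LL_{\kappa^+,\kappa,\kappa}$.
\end{rmk}

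\subsection{The condition $\kappa^{<\kappa}=\kappa$}

We now show that Corollary \ref{main} identifies exactly the cardinals $\kappa$ for which trees of height $\kappa$ are enough. We use the standard fact \cite{jech} that, for regular $\lambda$, a forcing notion in which descending sequences of length less than $\lambda$ have lower bounds adds no sequences of ground model elements of length less than $\lambda$.

\begin{thm}\label{sharp}
Let $\kappa\leq\lambda$ be regular. The system $\sN_\lambda$ derives all Kripke valid sequents of $\LL_{\lambda^+,\kappa}$, over all signatures of cardinality at most $\lambda$, if and only if $\lambda^{<\kappa}=\lambda$. In particular, $\sN_\kappa$ is complete over $\LL_{\kappa^+,\kappa}$ if and only if $\kappa^{<\kappa}=\kappa$.
\end{thm}

\begin{proof}
By Theorem \ref{compl}, it remains to treat the case where $\lambda^\nu>\lambda$ for some $\nu<\kappa$. Take one sort and constants $c_\alpha$, $d_{\alpha,i}$ for $\alpha<\lambda$, $i<\nu$. Consider the sequent
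\begin{equation}\label{count}
\forall(x_i)_{i<\nu}\bigvee_{\alpha<\lambda}\ \bigwedge_{i<\nu}x_i=d_{\alpha,i}\quad\vdash\quad\bigvee_{\alpha<\beta<\lambda}c_\alpha=c_\beta .
\end{equation}
If a node $k$ forces the antecedent, then $|M_k|^\nu\leq\lambda$. Hence $|M_k|<\lambda$, and two of the $c_\alpha$ coincide in $M_k$. So (\ref{count}) holds in every Kripke model.

Suppose that it is derivable in $\sN_\lambda$. Force with the functions from ordinals less than $\lambda$ into the set $\lambda^\nu$, ordered by extension. The extension $V[G]$ has no new sequences of length less than $\lambda$. So $\kappa$ and $\lambda$ remain regular and the set $\lambda^\nu$ is unchanged, but this set now has cardinality $\lambda$. In $V[G]$, take the model with one node and underlying set $\lambda$, where $c_\alpha=\alpha$ and the sequences $(d_{\alpha,i})_{i<\nu}$ enumerate $\lambda^\nu$. It refutes (\ref{count}).

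On the other hand, the derivation is still a derivation in $V[G]$. A tableau of height $\lambda$ remains a tableau, since no new sequences have to be considered in Definition \ref{nt}(c). A closed tableau also remains closed. Indeed, suppose a condition forces that $\dot b$ is a branch with no closed diagram. In $V$, choose below it a descending sequence of conditions $(p_\beta)_{\beta<\lambda}$ such that $p_\beta$ decides $\dot b|\beta$. The decided values form a branch in $V$ with no closed diagram, which is impossible. We have contradicted Proposition \ref{sound} in $V[G]$.
\end{proof}

\begin{rmk}
The proof applies to any system whose derivations remain derivations in $V[G]$ and which is sound there. It does not decide whether, when $\kappa^{<\kappa}>\kappa$, a height strictly between $\kappa$ and $\kappa^{<\kappa}$ can suffice over $\LL_{\kappa^+,\kappa}$. Nor does it cover singular $\lambda$.
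\end{rmk}

\section{The strength of transfinite transitivity}

\subsection{Incompleteness for uncountable $\kappa$}

In this subsection $\kappa$ is uncountable and $\kappa^{<\kappa}=\kappa$. Every uncountable weakly compact cardinal satisfies this. Take propositional letters $r$, $p_\beta$, $q_\beta$ for $\beta<\kappa$. For limit $\delta<\kappa$ put
\[
P_\delta=\bigwedge_{\alpha<\delta}\ \bigvee_{\alpha\leq\beta<\delta}p_\beta,\qquad
Q_\delta=\bigwedge_{\alpha<\delta}\ \bigvee_{\alpha\leq\beta<\delta}q_\beta .
\]
Let $\TT_0$ be the theory over $\LL_{\kappa^+,\kappa,\kappa}$ whose axioms are, for $\alpha<\kappa$ and limit $\delta<\kappa$,
\[
\top\vdash\bigvee_{\alpha\leq\beta<\kappa}q_\beta,\qquad
r\vdash\bigvee_{\alpha\leq\beta<\kappa}p_\beta,\qquad
Q_\delta\vdash r\vee\neg P_\delta .
\]

\begin{lemma}\label{valid}
Every node of every Kripke model of $\TT_0$ forces $r\vee\neg r$.
\end{lemma}

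\begin{proof}
Suppose that $k$ forces neither $r$ nor $\neg r$, and choose $l\geq k$ forcing $r$. The sets $\{\beta: k\Vdash q_\beta\}$ and $\{\beta: l\Vdash p_\beta\}$ are unbounded in $\kappa$. Since $\kappa$ is regular and uncountable, they have a common limit point $\delta<\kappa$. Then $k\Vdash Q_\delta$, so $k\Vdash\neg P_\delta$. But $l\Vdash P_\delta$, a contradiction.
\end{proof}

We shall refute $r\vee\neg r$ in a Heyting algebra that validates a large class of rules. A \emph{lattice rule} consists of at most $\kappa$ premises and a conclusion, each an inequality between terms built from variables by meets and joins of at most $\kappa$ terms. It \emph{holds} in a complete lattice if every assignment satisfying the premises satisfies the conclusion. It is \emph{sound} if it holds in $\{0,1\}$. Its instances are obtained by replacing the variables with formulas and $\leq$ with $\vdash_{\bx}$.

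Let $\BB$ be the complete Boolean algebra of regular open subsets of $2^{<\kappa}$. Its elements are the sets $U$ such that $s\in U$ if and only if every extension of $s$ has an extension in $U$. Meets are intersections. A sequence is in $\bigvee_iU_i$ if each of its extensions has an extension in some $U_i$, and it is in the complement $-U$ if it has no extension in $U$. The next lemma is the usual Rasiowa--Sikorski argument.

\begin{lemma}\label{generic}
Every sound lattice rule holds in $\BB$.
\end{lemma}

\begin{proof}
Fix an assignment in $\BB$ satisfying the premises, and identify terms with their values. Suppose that the conclusion $\sigma\leq\tau$ fails, and choose $s_0\in\sigma\wedge-\tau$. The rule involves at most $\kappa$ subterms. Devoting one step to each, and taking unions at limits, build a chain $(s_\xi)_{\xi<\kappa}$ in $2^{<\kappa}$ such that:
\begin{itemize}
\item for a subterm $\rho=\bigvee_i\rho_i$, the chain meets $-\rho$ or some $\rho_i$;
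\item for a subterm $\rho=\bigwedge_i\rho_i$, the chain meets $\rho$ or some $-\rho_i$.
\end{itemize}
Each step is possible because the sets listed have join $1$. Put $h(\rho)=1$ if the chain meets $\rho$, and $h(\rho)=0$ otherwise. Then $h$ is monotone. The chain cannot meet both $U$ and $-U$, so $h$ preserves the meets and joins occurring in the rule. Hence $h$ is given by an assignment in $\{0,1\}$ that satisfies the premises, while $h(\sigma)=1$ and $h(\tau)=0$. This contradicts soundness.
\end{proof}

Call a limit ordinal $\delta$ a \emph{limit point} of $s\in2^{<\kappa}$ if $s$ takes the value $1$ cofinally often below $\delta$; in that case $\delta\leq\ell(s)$. Call $s$ and $t$ \emph{apart} if they have the same length and no common limit point. Padding a sequence with zeros creates no limit point beyond its original length. Therefore, if $s$ and $t$ are apart, and we extend one of them arbitrarily and pad the other with zeros to the same length, the results are apart. Define
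\[
H=\{(U,W)\in\BB\times\BB:\ \text{if $s\in U$ and $s,t$ are apart, then $t\in W$}\}.
\]
All pairs $(0,W)$ and $(U,1)$ are in $H$. A pair $(U,0)$ is in $H$ only if $U=0$, since every sequence is apart from a sequence of zeros.

\begin{lemma}\label{algebra}
The set $H$ is closed under arbitrary meets and joins of $\BB\times\BB$. Consequently it is a complete Heyting algebra in which every sound lattice rule holds.
\end{lemma}

\begin{proof}
Closure under meets is clear. Let $(U_i,W_i)\in H$, let $s\in\bigvee_iU_i$, and let $t$ be apart from $s$. Given an extension $t'$ of $t$, pad $s$ with zeros to a sequence $s'$ of length $\ell(t')$. Choose an extension $s''$ of $s'$ in some $U_i$, and pad $t'$ with zeros to a sequence $t''$ of length $\ell(s'')$. Then $s''$ and $t''$ are apart, so $t''\in W_i$. This proves $t\in\bigvee_iW_i$.

Thus $H$ is a complete sublattice of $\BB\times\BB$. It inherits the distributivity of binary meets over arbitrary joins, so it is a complete Heyting algebra. By Lemma \ref{generic} it also inherits every sound lattice rule.
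\end{proof}

\begin{thm}\label{counter}
Let $\kappa$ be uncountable with $\kappa^{<\kappa}=\kappa$. The sentence $r\vee\neg r$ holds in all Kripke models of $\TT_0$, but it is not derivable from $\TT_0$ in $\sE_\kappa$, even if all instances of sound lattice rules are added. Moreover, this extended system fails to derive some Kripke valid propositional sequent of $\LL_{\kappa^+,\kappa}$ from the empty theory.
\end{thm}

\begin{proof}
The first assertion is Lemma \ref{valid}. Let $E_\beta\in\BB$ be the set of $s$ with $\beta<\ell(s)$ and $s(\beta)=1$. Assign values in $H$ by
\[
[q_\beta]=(E_\beta,1),\qquad[p_\beta]=(0,E_\beta),\qquad[r]=(0,1).
\]
Give any other atomic formula the value $1$, evaluate the connectives in $H$, and ignore quantifiers. This amounts to interpreting each sort as a singleton. Say that $\phi\vdash_{\bx}\psi$ is \emph{true} if $[\phi]\leq[\psi]$. The axioms of $\sB$ are true and its rules preserve truth.

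Once quantifiers are ignored, $TT_\kappa$ is a lattice rule in variables $a_f$, $f\in\gamma^{<\kappa}$; it has at most $\kappa^{<\kappa}=\kappa$ premises. It is sound: if $a_\emptyset=1$, the premises let us choose a branch along which all values are $1$, and this branch passes through $B$. Dually, the dual distributivity rule is a sound lattice rule, and so is (\ref{nadel}). By Lemma \ref{algebra}, all rules of the extended system preserve truth.

We check the axioms of $\TT_0$. The first two groups are true because $\bigvee_{\alpha\leq\beta<\kappa}E_\beta=1$. For limit $\delta<\kappa$ put $L_\delta=\bigwedge_{\alpha<\delta}\bigvee_{\alpha\leq\beta<\delta}E_\beta$, so that
\[
[Q_\delta]=(L_\delta,1),\qquad[P_\delta]=(0,L_\delta).
\]
The set $L_\delta$ consists of the sequences having $\delta$ as a limit point. Indeed, these clearly belong to it, while any other sequence can be padded with zeros so as to lie in $-\bigvee_{\alpha\leq\beta<\delta}E_\beta$ for some $\alpha<\delta$.

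If $s\in L_\delta$ and $t$ is apart from $s$, then $\ell(t)\geq\delta$ and $\delta$ is not a limit point of $t$. It is then not a limit point of any extension of $t$, so $t\in-L_\delta$. Hence $(L_\delta,-L_\delta)\in H$. This element has meet $0$ with $[P_\delta]$, so it lies below $[\neg P_\delta]$. Therefore
\[
[r\vee\neg P_\delta]\geq(0,1)\vee(L_\delta,-L_\delta)=(L_\delta,1)=[Q_\delta],
\]
and the third group of axioms is true.

An element of $H$ having meet $0$ with $[r]$ has the form $(U,0)$, and so it is $0$. Thus $[\neg r]=0$ and $[r\vee\neg r]=(0,1)\neq1$. It follows that $r\vee\neg r$ is not derivable from $\TT_0$.

Finally, let $\sigma$ be the conjunction of the implications $\chi\to\chi'$ for the axioms $\chi\vdash\chi'$ of $\TT_0$. The nodes of a Kripke model that force $\sigma$ form a model of $\TT_0$, so $\sigma\vdash r\vee\neg r$ is Kripke valid. It is not true, because $[\sigma]=1$, and so it is not derivable.
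\end{proof}

\begin{rmk}
Theorem \ref{counter} shows that Theorems 2.2.4 and 2.3.2 of \cite{e18} fail for uncountable $\kappa$. The construction of Kripke models given there treats a prime filter in a fragment of size $\kappa$ as a deductively closed theory, and $\TT_0$ shows why this is not allowed. A filter that respects the meets and joins in $\TT_0$ and omits $r\vee\neg r$ contains $\neg P_\delta$ for a closed unbounded set of $\delta$. From these formulas and $\TT_0$, the rule $TT_\kappa$ derives $\neg r$, which is not in the filter. The example uses implication together with disjunctions of size $\kappa$, so it does not bear on $\LL_{\kappa,\kappa}$ or on $\kappa$-geometric logic.
\end{rmk}

\subsection{Completeness through a larger language}

The obstacle just described disappears when the whole theory of a node can be written as a single formula. We return to the setting of \S\ref{sat} and put $\mu=\theta^+$, so that $\mu^{<\mu}=2^\theta$. In this subsection, \emph{derivable} means derivable from $\TT$ by $\sB$ and $TT_\mu$ over $\LL_{(2^\theta)^+,\mu}$. The sets $\FF(X)$ still consist of formulas of $\LL_{\lambda^+,\kappa}$.

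Fix a set $Z\supseteq\bx$ with $\mu$ variables of each sort. It is the union of an increasing chain of length $\mu$ of sets of size at most $\theta$, so $|\FF(Z)|\leq\mu$. By a \emph{pair} we mean $(X,\Gamma)$ with $X\subseteq Z$, $|X|\leq\theta$ and $\Gamma\subseteq\FF(X)$. A pair is \emph{prime} if it satisfies (S3) and $\Gamma$ contains every $\chi\in\FF(X)$ for which $\bigwedge\Gamma\vdash_X\chi$ is derivable.

\begin{lemma}\label{prime}
Let $(X,\Gamma)$ be a pair and let $\eta\in\FF(X)$. If $\bigwedge\Gamma\vdash_X\eta$ is not derivable, there is a prime pair $(X',\Gamma')$ with $X\subseteq X'$, $\Gamma\subseteq\Gamma'$ and $\eta\notin\Gamma'$.
\end{lemma}

\begin{proof}
We first build a tree in the manner of \cite{e20}. List $\FF(Z)$ as $(\chi_\beta)_{\beta<\mu}$, with each formula occurring cofinally often. For $f\in\mu^{<\mu}$ we define a formula $\phi_f$ whose set of free variables $X_f\subseteq Z$ has size at most $\theta$. Put $\phi_\emptyset=\bigwedge\Gamma\wedge\bigwedge_{x\in X}x=x$. At a limit level, take the conjunction of the predecessors. Let $\ell(f)=\beta$, and suppose that $\chi_\beta\in\FF(X_f)$ and that $\phi_f\vdash_{X_f}\chi_\beta$ is derivable.
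\begin{itemize}
\item If $\chi_\beta$ is a nonempty disjunction, the successors of $f$ carry the formulas $\phi_f\wedge\chi$, for all its disjuncts $\chi$, with repetitions.
\item If $\chi_\beta$ is $\exists\by\,\chi$, rename $\by$ into $Z\setminus X_f$. All successors of $f$ carry $\phi_f\wedge\chi\wedge(\by=\by)$.
\end{itemize}
In every other case all successors of $f$ carry $\phi_f$. The premises of $TT_\mu$ are derivable, because the implication rule makes binary conjunction distribute over $\bigvee$ and $\exists$.

The nodes $f$ for which $\phi_f\vdash_{X_f}\eta$ is derivable form a set closed under extension. Suppose it is a bar. Then each disjunct in the conclusion of $TT_\mu$ entails $\eta$, by the existential rule, and so $\bigwedge\Gamma\vdash_X\eta$ is derivable, contrary to hypothesis. Hence there is $b\in\mu^\mu$ such that no $\phi_{b|\beta}$ entails $\eta$.

Let $X^*=\bigcup_{\beta<\mu}X_{b|\beta}$. Let $\Gamma^*$ be the set of $\chi$ such that, for some $\beta<\mu$, we have $\chi\in\FF(X_{b|\beta})$ and $\phi_{b|\beta}\vdash_{X_{b|\beta}}\chi$ is derivable. The same is then true for all larger $\beta$. The set $\Gamma^*$ includes $\Gamma$ and contains neither $\eta$ nor $\bot$. By the choice of the list, $(X^*,\Gamma^*)$ satisfies (S3), with variables as witnesses.

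Put $X^0=X$. Obtain $X^{\xi+1}$ from $X^\xi$ by adding witnesses from $X^*$ for all existential formulas in $\Gamma^*\cap\FF(X^\xi)$, and take unions at limits. Let $X'=\bigcup_{\xi<\kappa}X^\xi$ and $\Gamma'=\Gamma^*\cap\FF(X')$. Then $|X'|\leq\theta$, and $(X',\Gamma')$ satisfies (S3) because $\kappa$ is regular. Both $X'$ and $\Gamma'$ have size less than the regular cardinal $\mu$. So there is $\beta<\mu$ such that $X'\subseteq X_{b|\beta}$ and $\phi_{b|\beta}$ entails $\bigwedge\Gamma'$. Every consequence of $\bigwedge\Gamma'$ in $\FF(X')$ is therefore in $\Gamma^*$, and hence in $\Gamma'$. Thus $(X',\Gamma')$ is prime.
\end{proof}

\begin{thm}\label{higher}
Under the hypotheses of Theorem \ref{compl}, every sequent of $\LL_{\lambda^+,\kappa}$ that holds in all Kripke models of $\TT$ is derivable from $\TT$ by $\sB$ and $TT_{\theta^+}$ over $\LL_{(2^\theta)^+,\theta^+}$.
\end{thm}

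\begin{proof}
The prime pairs, ordered by inclusion in both coordinates, form a saturated family. Conditions (S1)--(S3) are immediate from the definition. For (S4), let $(X,\Gamma)$ be prime. If $\chi'\to\chi''$ is in $\FF(X)\setminus\Gamma$, then $\bigwedge\Gamma\wedge\chi'\vdash_X\chi''$ is not derivable. If $\forall\by\,\chi'$ is in $\FF(X)\setminus\Gamma$, where we may take $\by\subseteq Z\setminus X$, then $\bigwedge\Gamma\vdash_{X\cup\by}\chi'$ is not derivable. In both cases Lemma \ref{prime} provides the required extension.

If $\phi\vdash_{\bx}\psi$ is not derivable, Lemma \ref{prime} gives a prime pair containing $\phi$ and not $\psi$. Lemma \ref{term} then gives a Kripke countermodel.
\end{proof}

For an inaccessible $\iota$, the system of \cite{e19} over $\LL_{\iota,\iota}$ consists of $\sB$ and a variant of transfinite transitivity for each cardinal $\mu<\iota$. The variant has the premises of $TT_\mu$ with $\gamma=\mu$, and the conclusion
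\begin{equation}\label{variant}
\phi_\emptyset\vdash_{\by_\emptyset}\bigvee_{b\in\mu^\mu}\exists\Big(\bigcup_{\beta<\mu}\by_{b|\beta}\setminus\by_\emptyset\Big)\bigwedge_{\beta<\mu}\phi_{b|\beta}.
\end{equation}
The following statement is \cite[Corollary 2.3.3]{e18} without $GCH$. Its proof there rests on Theorem 2.3.2 of that paper.

\begin{cor}
Let $\iota$ be an uncountable inaccessible cardinal. The system of \cite{e19} over $\LL_{\iota,\iota}$ is complete with respect to Kripke models for theories of cardinality less than $\iota$. In the terminology of \cite{e18}, $\iota$ is a Heyting cardinal.
\end{cor}

\begin{proof}
Given the theory and a sequent, choose a regular $\kappa<\iota$ such that both lie in $\LL_{\kappa^+,\kappa}$ and the theory has cardinality at most $\kappa$. Put $\lambda=\kappa$, $\theta=2^\kappa$ and $\mu=\theta^+$. Then $\theta^{<\kappa}=\theta$ and $2^\mu<\iota$. Repeat the proofs of Lemma \ref{prime} and Theorem \ref{higher}, with derivability taken in the system of \cite{e19}. The rule $TT_\mu$ was used only to find the branch $b$, and (\ref{variant}) serves equally well: if every branch had a node entailing $\eta$, then every disjunct of (\ref{variant}) would entail $\eta$.
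\end{proof}

\end{document}
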